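\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tH}{\widetilde{H}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{On the Homological Stability of Orthogonal Groups of Arbitrary Quadratic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
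Let $W\subseteq V$ be non-singular quadratic spaces over a commutative local ring $R$ with infinite residue field and $2\in R^{*}$. We prove that the integral homology of the pair $(O(V),O(W))$ vanishes in degrees at most $d$ whenever every non-singular subspace of $V$ of rank at most $d$ embeds in $W$. For rings of finite $u$-invariant, this doubles the known stability range for $O_{n,n}(R)$, and the new slope is optimal.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we prove a homological stability theorem for the orthogonal group of an arbitrary quadratic form over a local ring, with a range that can be read off from the subforms. In the split case, this improves the range of Schlichting and Sood \cite{SS} by a factor of 2 for every ring of finite $u$-invariant. Examples are the $p$-adic fields, the totally imaginary number fields, and the function fields over finite, algebraically closed and $p$-adic fields. In the Euclidean case, it raises the slope of the ranges of Vogtmann \cite{Vog82} and Harr \cite{Harr} over a global field from at most $1/2$ to $1$. In both cases, we show that the new slope is optimal.
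\vspace{1ex}

Throughout, $R$ is a commutative local ring with infinite residue field $\kappa$, and $2\in R^{*}$. By a \textit{space} we mean a free $R$-module of finite rank with a non-singular symmetric bilinear form $b$. A \textit{subspace} is a submodule which is a space for the restricted form, so subspaces are always non-singular. A space \textit{embeds} in $W$ if it is isometric to a subspace of $W$. Recall that the \textit{orthogonal group} $O(V)$ is the group of isometries of $V$. For a subspace $W\subseteq V$, we regard $O(W)$ as a subgroup of $O(V)$ via $g\mapsto g\perp\id_{W^{\perp}}$. The two classical families are
\[
O_{n,n}(R):=O(\Hyp^{n}),\quad \Hyp:=\langle 1,-1\rangle,\qquad\text{and}\qquad O_{n}(R):=O(\E^{n}),\quad \E^{n}:=\langle 1,\dots,1\rangle .
\]
All groups are discrete, and homology is integral unless coefficients are shown. A range of the form $k\leq sn+c$ is said to have \textit{slope} $s$.

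The homology of $O_{\infty,\infty}(R)=\varinjlim O_{n,n}(R)$ receives the Hurewicz map from the Hermitian $K$-groups $GW_{k}(R)$, and one would like to know the smallest orthogonal group from which it can be computed. For anisotropic forms, the same question arises in the study of scissors congruences \cite{Sah}.

Stability for $O_{n,n}$ goes back to Vogtmann \cite{Vog81}, and holds over very general rings \cite{MvdK}. Ranges of slope 1 were obtained by Mirzaii \cite{Mir} for local rings, and by Essert \cite{Ess} and Sprehn and Wahl \cite{SW} for fields. The best range for our class of rings is due to Schlichting and Sood \cite{SS}: the map $H_{k}(O_{n,n}(R))\to H_{k}(O_{n+1,n+1}(R))$ is bijective for $k\leq n-1$ and onto for $k\leq n$. Sah \cite{Sah} and Cathelineau \cite{Cat} proved that $H_{k}(O_{n})\to H_{k}(O_{n+1})$ is bijective for $k\leq n-1$ and onto for $k\leq n$ over $\mathbb{R}$ and over all infinite Pythagorean fields, respectively. Over a quadratically closed field, this amounts to slope 2 for $O_{n,n}$. Their arguments depend on extracting square roots, and over other fields the known ranges for $O_{n}$ have slope at most $1/2$ \cite{Vog82,SW,Harr}.

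Our first main result applies to every quadratic form, isotropic or not.

\begin{theorem}\label{thm:main}
Let $W$ be a subspace of a space $V$, and let $d\geq 0$. Suppose that every subspace of $V$ of rank at most $d$ embeds in $W$. Then
\[
H_{k}(O(W))\longrightarrow H_{k}(O(V))
\]
is an isomorphism for $k\leq d-1$ and surjective for $k\leq d$.
\end{theorem}

A space $E$ of rank $n$ embeds in $E\perp -E\cong\Hyp^{n}$, so Theorem \ref{thm:main} contains the theorem of \cite{SS} on $O_{n,n}$. It also contains the theorems of Sah and Cathelineau just quoted.

The usual proofs of stability let $O(V)$ act on a complex of frames or of totally isotropic subspaces. Instead, we let $O(V)\times O(V)$ act on the poset of \textit{partial isometries} of $V$. The resulting spectral sequence shows, by induction on $d$, that the \textit{diagonal} of $O(V)$ is surjective on relative homology in degrees at most $d$. The two projections then force the relative homology to vanish. No differential has to be computed, and no unipotent subgroup occurs. The ingredients have classical precedents. The graph of a partial isometry is totally isotropic in $V\perp -V$, and the action of $O(V)\times O(V)$ on this space is the one used in the doubling method of Piatetski-Shapiro and Rallis \cite{GPSR}. Our filtration is modelled on Quillen's rank filtration \cite{Qui73}. We do not know of an earlier use of the diagonal in this way.

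Next, let $u(R)$ be the \textit{$u$-invariant} of $R$, that is, the supremum of the ranks of the spaces in which $\Hyp$ does not embed. Our second main result is the following.

\begin{theorem}\label{thm:u}
Suppose that $u=u(R)$ is finite. For every space $V$ and every subspace $W$ of rank $m$, the map $H_{k}(O(W))\to H_{k}(O(V))$ is an isomorphism for $k\leq m-u$ and surjective for $k\leq m-u+1$. In particular,
\[
H_{k}(O_{n,n}(R))\longrightarrow H_{k}(O_{n+1,n+1}(R))
\]
is an isomorphism for $k\leq 2n-u$ and surjective for $k\leq 2n-u+1$.
\end{theorem}

Thus $H_{k}(O_{\infty,\infty}(R))$ is the $k$-th homology group of $O(W)$ for \textit{any} space $W$ of rank at least $k+u$. To our knowledge, for fields which are not quadratically closed, this is the first integral range of slope greater than 1 for $O_{n,n}$. With $\F_{2}$ coefficients, the same range holds for $SO_{n,n}$, and also for $EO_{n,n}$ and $\Spin_{n,n}$ if $R$ has finitely many square classes; see Theorem \ref{thm:spin}.

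For the Euclidean groups, let $m_{R}$ be the least positive integer such that every subspace of rank at least $m_{R}$ of any $\E^{N}$ represents $1$. Let $P_{R}$ be the least integer such that every unit which is a sum of squares is a sum of $P_{R}$ squares. Either may be infinite. Our third main result is:

\begin{theorem}\label{thm:euclid}
Put $d=\max\{n+1-m_{R},\lfloor n/P_{R}\rfloor\}$. Then
\[
H_{k}(O_{n}(R))\longrightarrow H_{k}(O_{n+1}(R))
\]
is an isomorphism for $k\leq d-1$ and surjective for $k\leq d$. In particular, over a global field it is an isomorphism for $k\leq n-4$.
\end{theorem}

The ranges of \cite{Vog82,Harr}, for fields and certain valuation rings, have slopes $1/3$ and $1/(2P_{R}+1)$, or $1/2$ and $1/(P_{R}+1)$ in the formally real case.

Our fourth main result is a partial converse to Theorem \ref{thm:main}. Fix a ring homomorphism from $R$ to a field $F$, and write $H^{*}(F)$ for Galois cohomology with $\F_{2}$ coefficients. The total Stiefel--Whitney class of $\langle a_{1},\dots,a_{r}\rangle$ is $w=\prod_{i}(1+(a_{i}))$ \cite{Mil}, and we put $w(W-E):=w(W)w(E)^{-1}$. If $E$ embeds in $W$, then $w_{j}(W-E)=0$ for $j>\rk W-\rk E$.

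\begin{theorem}\label{thm:converse}
Let $W$ and $E$ be subspaces of $V$, with $\rk E=d$. If $w_{j}(W-E)\neq 0$ for some $j>\rk W-d$, then $H_{d}(O(W);\F_{2})\to H_{d}(O(V);\F_{2})$ is not surjective.
\end{theorem}

It follows that the slope 2 in Theorem \ref{thm:u} is optimal for every $R$, and that the range itself is optimal for fields with $u\leq 2$. It also follows that some arithmetic hypothesis is needed: over a formally real field, the range of \cite{SS} cannot be improved integrally.

Finally, over $\mathbb{R}$ and $\mathbb{Q}$ the doubled range reappears as \textit{secondary} stability. Write $O_{p,q}$ for the orthogonal group of $\E^{p}\perp-\E^{q}$.

\begin{theorem}\label{thm:secondary}
Let $p,q\geq 1$. Put $d=p+q-1$ if $R$ is a real closed field, and $d=p+q-5$ if $R=\mathbb{Q}$. Then
\[
H_{k}(O_{p,q-1},O_{p-1,q-1})\longrightarrow H_{k}(O_{p,q},O_{p-1,q})
\]
is an isomorphism for $k\leq d-1$ and surjective for $k\leq d$.
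\end{theorem}

The closest earlier result we know is the comparison of $O_{n}(\mathbb{R})$ with $O_{1,n}(\mathbb{R})$ by B\"okstedt, Brun and Dupont \cite{BBD}.

We do not determine the optimal additive constant in Theorem \ref{thm:u} for $2<u<\infty$. Nor do we decide whether $O_{n,n}(R)$ has slope 2 with $\Z[1/2]$ coefficients when $u(R)=\infty$.

\section{The complex of partial isometries}

We use the following standard facts without comment; see \cite[Chapter I, \S3 and Theorem 4.4]{MH}. Every space has an orthogonal basis. Vectors with invertible Gram matrix form a basis of a subspace. For a subspace $E\subseteq W$, the orthogonal complement $W\ominus E$ of $E$ in $W$ is a subspace, and $W=E\perp(W\ominus E)$. Witt's Cancellation Theorem holds. Consequently, every isometry between subspaces of $W$ extends to an element of $O(W)$, and for a subspace $E\subseteq W$ and any space $A$,
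\begin{equation}\label{eq:cancel}
A\text{ embeds in }W\ominus E\iff E\perp A\text{ embeds in }W .
\end{equation}

A poset is \textit{$j$-acyclic} if its reduced homology vanishes in degrees at most $j$, where $\tH_{-1}(\emptyset)=\Z$. If $M$ is a set of maximal elements of a poset $X$, then sorting chains by their largest element gives
\begin{equation}\label{eq:links}
H_{i}(X,X\setminus M)\cong\bigoplus_{x\in M}\tH_{i-1}(X_{<x}).
\end{equation}
For a set of minimal elements, the same formula holds with $X_{>x}$. We also use that order-preserving maps $\varphi\leq\psi$ are homotopic, and that an order-preserving map $\pi$ is a homotopy equivalence if all the posets $\{x:\pi(x)\geq y\}$ are contractible \cite[1.3 and 1.6]{Qui78}.

\subsection{The chain complex}

\begin{definition}
A \textit{partial isometry} of a space $V$ is an isometry $f:A\to f(A)$ between subspaces of $V$. Its \textit{rank} is $\rk A$ and its \textit{corank} is $\rk V-\rk A$. We write $f\leq f'$ if $f'$ extends $f$. Let $\cP(V)$ be the poset of partial isometries, and let $\cP^{+}(V)$ be the subposet of those of positive rank.
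\end{definition}

The group
\[
G(V):=O(V)\times O(V)
\]
acts on $\cP(V)$ by $(g,g')\cdot f:=g'fg^{-1}$. Let $F_{r}\cP(V)$ be the subposet of elements of corank at most $r$. It is preserved by $G(V)$, and $F_{0}\cP(V)$ is the set $O(V)$ with the trivial order. We define
\[
C_{r}(V):=H_{r}(F_{r}\cP(V),F_{r-1}\cP(V)).
\]
With the boundary maps of triples as differentials, $C_{*}(V)$ is a chain complex of $G(V)$-modules. It has an augmentation $C_{0}(V)=\Z[O(V)]\to\Z$. The elements of corank $r$ are minimal in $F_{r}\cP(V)$, so (\ref{eq:links}) gives
\begin{equation}\label{eq:Cr}
C_{r}(V)=\bigoplus_{f\text{ of corank }r}\tH_{r-1}(\cP(V)_{>f}).
\end{equation}

For a subspace $W\subseteq V$, the assignment $f\mapsto f\perp\id_{V\ominus W}$ is a $G(W)$-equivariant map $\cP(W)\to\cP(V)$ which preserves order and corank. It induces a map of augmented complexes $C_{*}(W)\to C_{*}(V)$, and these maps are compatible with composition of inclusions.

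\subsection{Proving acyclicity}

Our aim is to show that $C_{*}(V)$ is a resolution of $\Z$. Let $\cT(V)$ be the poset of subspaces of $V$ other than $0$ and $V$. Over fields, the following lemma is known; compare \cite{DGM}.

\begin{lemma}\label{lem:T}
If $V$ has rank $m\geq 1$, then $\cT(V)$ is $(m-3)$-acyclic.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=1$ there is nothing to prove, so let $m\geq 2$. Then $\cT(V)$ is non-empty. Let $\cT'$ be the subposet of subspaces of rank at most $m-2$. For $A$ of rank $m-1$, the poset $\cT(V)_{<A}=\cT(A)$ is $(m-4)$-acyclic. By (\ref{eq:links}), the map $\tH_{i}(\cT')\to\tH_{i}(\cT(V))$ is onto for $i\leq m-3$. It therefore suffices to show that the inclusion of any finite subposet $S\subseteq\cT'$ in $\cT(V)$ is null-homotopic.

For $A\in S$, let $p_{A}$ be the orthogonal projection onto $A^{\perp}\neq0$. The functions $b(v,v)$ and $b(p_{A}v,p_{A}v)$ are polynomials in the coordinates of $v\in V$ whose reductions to $\kappa$ are non-zero. As $\kappa$ is infinite, there is a $v$ at which all of them are units. Then $Rv$ and $A+Rv=A\perp Rp_{A}v$ belong to $\cT(V)$, and $A\leq A+Rv\geq Rv$ is the required null-homotopy.
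\end{proof}

For $h\in O(V)$ and a partial isometry $f$ with domain $A$, put
\[
D_{h}(f):=\{a-h^{-1}fa: a\in A\},\qquad N_{h}(f):=D_{h}(f)^{\perp}.
\]
Thus $N_{h}(f)$ consists of those $c\in V$ for which
\begin{equation}\label{eq:N}
b(a,c)=b(fa,hc)\quad\text{for all }a\in A .
\end{equation}
If $f\leq f'$, then $N_{h}(f')\subseteq N_{h}(f)$. We need $h$ to be in general position in the following sense.

\begin{lemma}\label{lem:gp}
Let $V$ have rank $m\geq2$, and let $S\subseteq\cP^{+}(V)$ be a finite set of elements of rank less than $m$. Then there is an $h\in O(V)$ such that for all $f\leq f'$ in $S$, with domains $A\subseteq A'$:
\begin{enumerate}
\item $N_{h}(f')$ is a subspace of rank $m-\rk A'$;
\item the sum $A+N_{h}(f')$ is direct and is a subspace.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a pair $f\leq f'$, a basis $(a_{i})$ of $A$ and a basis $(a'_{j})$ of $A'$. Put $x_{j}:=a'_{j}-h^{-1}f'a'_{j}$, and consider the matrices
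\[
X:=(b(x_{j},x_{l}))_{j,l},\qquad Y:=(b(x_{j},a_{i}))_{j,i}.
\]
Since $h^{-1}$ is the adjoint of $h$, the element
\[
\phi(h):=\det X\cdot\det\big({}^{t}Y\operatorname{adj}(X)\,Y\big)
\]
is a polynomial in the entries of $h$. Suppose it is a unit. Then the $x_{j}$ are a basis of the subspace $D_{h}(f')$, which gives (1). The orthogonal projections of the $a_{i}$ to $D_{h}(f')$ have the invertible Gram matrix ${}^{t}YX^{-1}Y$, so they are a basis of a subspace $A_{1}$. Hence the sum $A+N_{h}(f')$ is direct and equals $A_{1}\perp N_{h}(f')$, which gives (2).

Choose an isometry $g:(A')^{\perp}\to f'(A')^{\perp}$ and put $h_{0}:=(-f')\perp g$. As $(A')^{\perp}\neq0$, we may compose $g$ with a reflection to arrange that $\det h_{0}=1$. For $h=h_{0}$ we have $x_{j}=2a'_{j}$. So $D_{h_{0}}(f')=A'$, the projections of the $a_{i}$ are the $a_{i}$ themselves, and $\phi(h_{0})$ is a unit. Thus the reduction of $\phi$ is a non-zero regular function on the irreducible algebraic group $SO(V\otimes\kappa)$. The same is then true of the product $\Phi$ of the functions $\phi$ over all pairs $f\leq f'$ in $S$.

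The Cayley transform $Z\mapsto(1+Z)(1-Z)^{-1}$ identifies the open set $\det(1-Z)\neq0$ in the affine space of skew-adjoint endomorphisms of $V\otimes\kappa$ with a dense open subset of $SO(V\otimes\kappa)$. As $\kappa$ is infinite, this open set has a $\kappa$-point $\overline{Z}$ at whose transform $\Phi$ does not vanish. Lift $\overline{Z}$ to a skew-adjoint endomorphism $Z$ of $V$, and take $h:=(1+Z)(1-Z)^{-1}$.
\end{proof}

\begin{proposition}\label{prop:P}
If $V$ has rank $m$, then $\cP^{+}(V)$ is $(m-2)$-acyclic.
\end{proposition}

\begin{proof}
For $m=0$ there is nothing to prove, and for $m\geq1$ the poset is non-empty. So let $m\geq2$, and let $\cP':=\cP^{+}(V)\setminus O(V)$. For $g\in O(V)$, taking domains identifies $\cP^{+}(V)_{<g}$ with $\cT(V)$. By Lemma \ref{lem:T} and (\ref{eq:links}), the map $\tH_{i}(\cP')\to\tH_{i}(\cP^{+}(V))$ is onto for $i\leq m-2$. It suffices to show that the inclusion of any finite subposet $S\subseteq\cP'$ in $\cP^{+}(V)$ is null-homotopic.

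Let $I$ be the set of pairs $(f,f')$ in $S$ with $f\leq f'$, ordered by
\[
(f,f')\leq(e,e')\iff f\leq e\leq e'\leq f'.
\]
The projection $\pi:I\to S$, $(f,f')\mapsto f$, is a homotopy equivalence. Indeed, for $e\in S$, the poset $\{(f,f'):f\geq e\}$ is contracted by $(f,f')\geq(e,f')\leq(e,e)$.

Choose $h$ as in Lemma \ref{lem:gp}. For $(f,f')\in I$, where $f$ has domain $A$, define
\[
\sigma(f,f'):A\oplus N_{h}(f')\longrightarrow V,\qquad a+c\longmapsto fa+hc .
\]
Its domain is a subspace, and it preserves $b$ by (\ref{eq:N}). So it is a partial isometry. Let $\tau(f,f')$ be the restriction of $h$ to the non-zero subspace $N_{h}(f')$. If $(f,f')\leq(e,e')$, then $f\leq e$ and $N_{h}(f')\subseteq N_{h}(e')$. Hence $\sigma$ and $\tau$ are order-preserving maps $I\to\cP^{+}(V)$, and
\[
\pi(f,f')\leq\sigma(f,f')\geq\tau(f,f')\leq h .
\]
So the composite $I\to S\to\cP^{+}(V)$ is null-homotopic, and therefore so is $S\to\cP^{+}(V)$.
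\end{proof}

\begin{remark}
If $R$ is a field and $V$ is anisotropic, then $\cP^{+}(V)$ is the poset of all non-zero totally isotropic linear subspaces of $V\perp-V$. In that case, Proposition \ref{prop:P} is the Solomon--Tits Theorem.
\end{remark}

\begin{theorem}\label{thm:resolution}
The complex $C_{*}(V)$ is a resolution of the trivial $G(V)$-module $\Z$.
\end{theorem}

\begin{proof}
Let $f$ have domain $A$ and corank $r$, and extend it to $g\in O(V)$. The extensions of $f$ are exactly the maps $g\circ(\id_{A}\perp e)$ with $e\in\cP(A^{\perp})$. So $\cP(V)_{>f}\cong\cP^{+}(A^{\perp})$. This poset has dimension $r-1$, and it is $(r-2)$-acyclic by Proposition \ref{prop:P}. By (\ref{eq:links}), the homology of $(F_{r}\cP(V),F_{r-1}\cP(V))$ is concentrated in degree $r$. Hence $C_{*}(V)$ computes the homology of $\cP(V)$. This poset is contractible, as it has a least element.
\end{proof}

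\section{Homological stability for $O(V)$}

We write $B_{*}(\Gamma;M)$ for the bar complex of a group $\Gamma$ with coefficients in $M$, and $B_{*}(\Gamma)$ when $M=\Z$. For a subgroup $\Gamma'$, the relative homology $H_{*}(\Gamma,\Gamma')$ is the homology of $\cone(B_{*}(\Gamma')\to B_{*}(\Gamma))$.

\subsection{Analysis of orbits and stabilisers}

For a space $E$ of rank $r$, put
\[
L(E):=\tH_{r-1}(\cP^{+}(E)).
\]
This is a $G(E)$-module. It is free as an abelian group, being the group of cycles of top dimension.

We say that a partial isometry of $W$ with domain $A$ has \textit{type} $E$ if $W\ominus A\cong E$. Let $C_{E}(W)\subseteq C_{r}(W)$ be the sum of the terms of (\ref{eq:Cr}) indexed by partial isometries of type $E$. Then
\begin{equation}\label{eq:types}
C_{r}(W)=\bigoplus_{[E]}C_{E}(W),
\end{equation}
where $[E]$ runs over the isometry classes of spaces of rank $r$. We have $C_{E}(W)=0$ if $E$ does not embed in $W$. The decomposition is preserved by $G(W)$ and by the maps induced by inclusions $W\subseteq W'$.

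\begin{proposition}\label{prop:shapiro}
Let $E$ be a subspace of $W$. There is a quasi-isomorphism
\[
B_{*}(G(E);L(E))\otimes B_{*}(O(W\ominus E))\longrightarrow B_{*}(G(W);C_{E}(W)),
\]
which for fixed $E$ is natural with respect to inclusions $W\subseteq W'$.
\end{proposition}

\begin{proof}
Let $f$ be of type $E$, with domain $A$. Extend $f$ to $g\in O(W)$. Then $(1,g^{-1})\cdot f=\id_{A}$. By Witt's theorem, some $g'\in O(W)$ carries $W\ominus A$ to $E$, and then $(g',g')\cdot\id_{A}=\id_{W\ominus E}$. So $G(W)$ is transitive on the partial isometries of type $E$.

A pair $(g,g')$ fixes $\id_{W\ominus E}$ if and only if $g$ and $g'$ preserve $W\ominus E$ and agree on it. The stabiliser is therefore
\[
\{(g_{1}\perp\gamma,\,g_{2}\perp\gamma): g_{1},g_{2}\in O(E),\ \gamma\in O(W\ominus E)\}\cong G(E)\times O(W\ominus E).
\]
The strict extensions of $\id_{W\ominus E}$ are the maps $e\perp\id_{W\ominus E}$ with $e\in\cP^{+}(E)$. So the corresponding term of (\ref{eq:Cr}) is $L(E)$, and $O(W\ominus E)$ acts trivially on it. Thus $C_{E}(W)$ is induced from the module $L(E)$ over the stabiliser.

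The required map is the Eilenberg--Zilber shuffle map followed by the map of Shapiro's Lemma \cite[III.6.2]{Bro}. It is natural because $\cP(W)\to\cP(W')$ sends $e\perp\id_{W\ominus E}$ to $e\perp\id_{W'\ominus E}$.
\end{proof}

\subsection{The spectral sequence, and proof of homological stability}

Let $W\subseteq V$ be a subspace. Consider the double complex whose $r$-th column is
\[
\cone\big(B_{*}(G(W);C_{r}(W))\longrightarrow B_{*}(G(V);C_{r}(V))\big).
\]
By Theorem \ref{thm:resolution}, its total homology is $H_{*}(G(V),G(W))$. Filtering by columns, we obtain a first quadrant spectral sequence
\begin{equation}\label{eq:ss}
E^{1}_{r,j}=H_{j}(\text{$r$-th column})\Longrightarrow H_{r+j}(G(V),G(W)).
\end{equation}
Proposition \ref{prop:shapiro} with $E=0$ gives $E^{1}_{0,j}=H_{j}(O(V),O(W))$. Since the stabiliser of $\id_{V}$ is the diagonal, the edge map is
\[
\Delta_{*}:H_{j}(O(V),O(W))\longrightarrow H_{j}(G(V),G(W)),\qquad\Delta(g)=(g,g).
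\]

\begin{lemma}\label{lem:diagonal}
If $\Delta_{*}$ is surjective in degree $k$, then $H_{k}(O(V),O(W))=0$.
\end{lemma}

\begin{proof}
Let $\iota(g):=(g,1)$, and let $\pi_{1},\pi_{2}:G(V)\to O(V)$ be the projections. All three are maps of pairs. Given $z\in H_{k}(O(V),O(W))$, write $\iota_{*}z=\Delta_{*}y$. Applying $\pi_{1}$ gives $z=y$. The map $\pi_{2}\iota$ factors through a pair of trivial groups, whose relative homology is zero. So applying $\pi_{2}$ gives $0=y$.
\end{proof}

By the long exact sequence of the pair, the following statement is equivalent to Theorem \ref{thm:main}.

\begin{theorem}\label{thm:relative}
If every subspace of $V$ of rank at most $d$ embeds in $W$, then $H_{k}(O(V),O(W))=0$ for $k\leq d$.
\end{theorem}

\begin{proof}
We argue by induction on $d$, for all pairs $W\subseteq V$ at once. By Lemma \ref{lem:diagonal}, it suffices to show that in Spectral Sequence (\ref{eq:ss}),
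\begin{equation}\label{eq:vanish}
E^{1}_{r,j}=0\quad\text{for }r\geq1\text{ and }r+j\leq d .
\end{equation}
For $d=0$, this condition is empty.

Let $1\leq r\leq d$. By (\ref{eq:types}), the $r$-th column is a direct sum over the classes $[E]$ of rank $r$ which embed in $V$. By hypothesis, each such class is represented by a subspace $E\subseteq W$. By Proposition \ref{prop:shapiro}, the corresponding summand is quasi-isomorphic to
\begin{equation}\label{eq:summand}
B_{*}(G(E);L(E))\otimes\cone\big(B_{*}(O(W\ominus E))\longrightarrow B_{*}(O(V\ominus E))\big).
\end{equation}
Let $A$ be a subspace of $V\ominus E$ of rank at most $d-r$. Then $E\perp A$ embeds in $W$, so $A$ embeds in $W\ominus E$ by (\ref{eq:cancel}). The induction hypothesis now shows that the cone in (\ref{eq:summand}) has no homology in degrees at most $d-r$. The first factor is a complex of free abelian groups in non-negative degrees. By the K\"unneth Theorem, (\ref{eq:summand}) has no homology in degrees at most $d-r$ either. This proves (\ref{eq:vanish}).
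\end{proof}

\subsection{Secondary stability}

The same argument applies to a square of subspaces.

\begin{theorem}\label{thm:square}
Let $W_{0},W_{1},W_{2}$ be subspaces of $V$ with $W_{0}\subseteq W_{1}\cap W_{2}$. Suppose that every subspace of $V$ of rank at most $d$ either embeds in $W_{0}$, or embeds in exactly one of $W_{1}$ and $W_{2}$. Then
\[
H_{k}(O(W_{1}),O(W_{0}))\longrightarrow H_{k}(O(V),O(W_{2}))
\]
is an isomorphism for $k\leq d-1$ and surjective for $k\leq d$.
\end{theorem}

\begin{proof}
For a functor $K$ from subspaces of $V$ to chain complexes, let $K(\square)$ be the cone of
\[
\cone(K(W_{0})\to K(W_{1}))\longrightarrow\cone(K(W_{2})\to K(V)).
\]
We show by induction on $d$ that $B_{*}(O(\square))$ has no homology in degrees at most $d$. As before, there is a spectral sequence converging to the homology of $B_{*}(G(\square))$, with $r$-th column $B_{*}(G(\square);C_{r}(\square))$ and with edge map induced by the diagonal. The complex $K(\square)$ is acyclic when $K$ is constant, so the proof of Lemma \ref{lem:diagonal} still applies. It remains to verify (\ref{eq:vanish}).

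Let $E$ be a space of rank $r$ which embeds in $V$, where $1\leq r\leq d$. Suppose first that $E$ embeds in $W_{0}$, and choose $E\subseteq W_{0}$. By Proposition \ref{prop:shapiro}, the summand of type $E$ is quasi-isomorphic to $B_{*}(G(E);L(E))\otimes B_{*}(O(\square\ominus E))$, where $\square\ominus E$ is the square of complements of $E$. By (\ref{eq:cancel}), this square satisfies the hypothesis with $d-r$ in place of $d$. So the summand has no homology in degrees at most $d-r$, by induction.

Otherwise, $E$ embeds in exactly one $W_{i}$ with $i\in\{1,2\}$, and we choose $E\subseteq W_{i}$. The functor $C_{E}$ vanishes on $W_{0}$ and $W_{3-i}$, so the summand is quasi-isomorphic to (\ref{eq:summand}) with $W=W_{i}$. If $A\subseteq V\ominus E$ has rank at most $d-r$, then $E\perp A$ embeds in neither $W_{0}$ nor $W_{3-i}$. Hence it embeds in $W_{i}$, and $A$ embeds in $W_{i}\ominus E$. By Theorem \ref{thm:relative}, the summand again has no homology in degrees at most $d-r$.
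\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:secondary}]
Take $V=\E^{p}\perp-\E^{q}$ and
\[
W_{1}=V\ominus\langle-1\rangle,\qquad W_{2}=V\ominus\langle1\rangle,\qquad W_{0}=V\ominus\langle1,-1\rangle .
\]
By cancellation, a subspace $E\subseteq V$ embeds in $W_{1}$, $W_{2}$ or $W_{0}$ if and only if $\langle-1\rangle$, $\langle1\rangle$ or $\Hyp$, respectively, embeds in $E^{\perp}$. Let $\rk E\leq d$. Then $E^{\perp}$ has rank at least $1$ in the real closed case, and at least $5$ over $\mathbb{Q}$. If $E^{\perp}$ is indefinite, it contains $\Hyp$. If it is definite, it represents exactly one of $1$ and $-1$. Over $\mathbb{Q}$, both statements follow from the Hasse--Minkowski Theorem. Now apply Theorem \ref{thm:square}.
\end{proof}

\section{Homological stability for $O_{n,n}$ and $O_{n}$}

\begin{lemma}\label{lem:u}
Suppose that $u=u(R)$ is finite, and let $W$ have rank $m$. Then every space of rank at most $m-u+1$ embeds in $W$.
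\end{lemma}

\begin{proof}
Let $A$ be a space of rank at least $u$, and let $a\in R^{*}$. Then $A\perp\langle-a\rangle$ contains $\Hyp\cong\langle a,-a\rangle$, so $\langle a\rangle$ embeds in $A$ by cancellation. Given $\langle a_{1},\dots,a_{d}\rangle$ with $d\leq m-u+1$, split the $\langle a_{i}\rangle$ off from $W$ one at a time. Before each step, the remaining space has rank at least $m-d+1\geq u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:u}]
Combine Lemma \ref{lem:u} with Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
The $u$-invariant is finite in the following cases, always with $2$ invertible.
\begin{enumerate}
\item A non-archimedean local field, or a global field with no real place, has $u=4$. A field of transcendence degree $\delta$ over an algebraically closed field has $u\leq2^{\delta}$, and over a finite field it has $u\leq2^{\delta+1}$ \cite[Chapter XI]{Lam}.
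\item A finitely generated field of transcendence degree $\delta$ over $\mathbb{Q}_{p}$ has $u=2^{\delta+2}$ \cite{Leep}.
\item If $R$ is henselian, then $u(R)=u(\kappa)$ by Hensel's Lemma.
\item If $R$ is regular and contains a field, then a space which is isotropic over the field of fractions $K$ has a unimodular isotropic vector \cite{PP}. So $u(R)\leq u(K)$.
\end{enumerate}
For example, over any local ring of a smooth complex variety of dimension $\delta$, the group $H_{k}(O_{n,n})$ is stable once $2n\geq k+2^{\delta}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:euclid}]
Let $E\cong\langle a_{1},\dots,a_{r}\rangle$ be a subspace of $\E^{n+1}$. If $r\leq n+1-m_{R}$, then $E^{\perp}$ contains a vector $v$ with $b(v,v)=1$, and $E\subseteq v^{\perp}\cong\E^{n}$. If $rP_{R}\leq n$, then each $\langle a_{i}\rangle$ embeds in $\E^{P_{R}}$, so again $E$ embeds in $\E^{n}$. Now apply Theorem \ref{thm:main}. For a global field, $m_{R}\leq4$ by the Hasse--Minkowski Theorem.
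\end{proof}

\section{Homological stability for $SO_{n,n}$, $EO_{n,n}$ and $\Spin_{n,n}$}

For $n\geq2$, the determinant and the spinor norm give isomorphisms
\[
O_{n,n}/SO_{n,n}\cong\Z/2,\qquad O_{n,n}/EO_{n,n}\cong R^{*}/R^{*2}\times\Z/2,
\]
and $\Spin_{n,n}$ is a central extension of the elementary orthogonal group $EO_{n,n}$ by $\Z/2$. All of this is compatible with stabilisation; see \cite[Appendix A]{SS}.

\begin{theorem}\label{thm:spin}
Suppose that $u=u(R)$ is finite, and let $n\geq2$. Let $\Gamma_{n}=SO_{n,n}(R)$. If $R^{*}/R^{*2}$ is finite, we may also take $\Gamma_{n}=EO_{n,n}(R)$ or $\Gamma_{n}=\Spin_{n,n}(R)$. Then
\[
H_{k}(\Gamma_{n};\F_{2})\longrightarrow H_{k}(\Gamma_{n+1};\F_{2})
\]
is an isomorphism for $k\leq2n-u$ and surjective for $k\leq2n-u+1$.
\end{theorem}

\begin{proof}
In the first two cases, $Q:=O_{n,n}/\Gamma_{n}$ is a finite $2$-group which does not depend on $n$. Shapiro's Lemma gives
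\[
H_{k}(\Gamma_{n+1},\Gamma_{n};\F_{2})\cong H_{k}(O_{n+1,n+1},O_{n,n};\F_{2}[Q]).
\]
The module $\F_{2}[Q]$ has a finite filtration whose quotients are trivial modules. So this group vanishes for $k\leq2n-u+1$, by Theorem \ref{thm:u}. The third case follows from the second by the relative Hochschild--Serre Spectral Sequence
\[
E^{2}_{p,q}=H_{p}(EO_{n+1,n+1},EO_{n,n};H_{q}(\Z/2;\F_{2}))\Longrightarrow H_{p+q}(\Spin_{n+1,n+1},\Spin_{n,n};\F_{2}).\qedhere
\]
\end{proof}

\begin{remark}
The restriction on the coefficients is necessary. Over $\mathbb{C}$, the kernel of $H_{n}(SO_{2n};\Z[1/2])\to H_{n}(SO_{2n+1};\Z[1/2])$ is the Milnor $K$-group $K_{n}^{M}(\mathbb{C})\otimes\Z[1/2]$, by \cite{Cat}.
\end{remark}

\section{Optimality of the ranges}

\subsection{Stiefel--Whitney classes}

Fix a ring homomorphism $R\to F$ to a field. Jardine \cite{Jar} showed that the mod $2$ \'etale cohomology of $BO_{m}$ over $F$ is a polynomial ring $H^{*}(F)[w_{1},\dots,w_{m}]$, where $w_{i}$ restricts to the $i$-th elementary symmetric function on the diagonal subgroup. If a discrete group $\Gamma$ acts by isometries on a space $A$ of rank $m$, then $A\otimes_{R}F$ defines an $O_{m}$-torsor over $B\Gamma\times\operatorname{Spec}F$. Pulling back, we obtain classes
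\[
w_{i}(A,\Gamma)\in H^{i}_{\text{\'et}}(B\Gamma\times\operatorname{Spec}F;\F_{2})=\prod_{d+j=i}\operatorname{Hom}\big(H_{d}(\Gamma;\F_{2}),H^{j}(F)\big).
\]
They are natural in $\Gamma$ and vanish for $i>m$. The total class is multiplicative in orthogonal sums. If $\Gamma$ acts on $\langle a\rangle$ through a character $t\in H^{1}(\Gamma;\F_{2})$, then the total class is $1+(a)+t$.

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Let $U:=V\ominus W$, and put $c:=w(V,O(V))\cdot w(U)^{-1}$. The part of $c$ of degree $d+j$ has a component
\[
\theta:H_{d}(O(V);\F_{2})\longrightarrow H^{j}(F).
\]
The restriction of $c$ to $O(W)$ is $w(W,O(W))$, which vanishes in degree $d+j>\rk W$. So $\theta$ is zero on the image of $H_{d}(O(W);\F_{2})$.

Write $E=\langle a_{1},\dots,a_{d}\rangle$, and let $\Gamma=\{\pm1\}^{d}\subseteq O(E)$ be the diagonal subgroup, with $H^{*}(\Gamma;\F_{2})=\F_{2}[t_{1},\dots,t_{d}]$. Since $E\perp E^{\perp}=W\perp U$, the restriction of $c$ to $\Gamma$ is
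\[
\prod_{i=1}^{d}(1+(a_{i})+t_{i})\cdot w(E^{\perp})w(U)^{-1}=\prod_{i=1}^{d}(1+(a_{i})+t_{i})\cdot w(W-E).
\]
Its component in $H^{d}(\Gamma;\F_{2})\otimes H^{j}(F)$ is $t_{1}\cdots t_{d}\otimes w_{j}(W-E)$, which is non-zero. Hence $\theta\neq0$, and the theorem follows.
\end{proof}

\subsection{Consequences}

If the stabilisation map is not surjective on $H_{d}(-;\F_{2})$, then the integral relative homology cannot vanish in all degrees at most $d$. Taking $E=V=\E^{n+1}$, $W=\E^{n}$ and $j=0$ in Theorem \ref{thm:converse}, we see that no stability range for $O_{n}(R)$ has slope greater than $1$. In the split case, we obtain the following.

\begin{corollary}\label{cor:sharp}
Let $0\leq s\leq n$, and suppose that $a_{1},\dots,a_{s}\in R^{*}$ satisfy $(a_{1})\cdots(a_{s})\neq0$ in $H^{s}(F)$. Then
\[
H_{k}(O_{n,n}(R);\F_{2})\longrightarrow H_{k}(O_{n+1,n+1}(R);\F_{2})
\]
is not surjective for $k=2n+1-s$.
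\end{corollary}

\begin{proof}
The space $A=\langle-1,a_{1},\dots,a_{s}\rangle$ has rank at most $n+1$, so it embeds in $V=\Hyp^{n+1}$. Let $E:=A^{\perp}$, which has rank $2n+1-s$, and let $W=\Hyp^{n}$. Then
\[
w(W-E)=w(A)w(\Hyp)^{-1}=\prod_{i=1}^{s}(1+(a_{i})).
\]
Its part of degree $s$ is non-zero, and $s>\rk W-\rk E=s-1$. Apply Theorem \ref{thm:converse}.
\end{proof}

\begin{remark}
The case $s=0$ applies to every $R$. It shows that the slope $2$ in Theorem \ref{thm:u} is optimal, and that the range is optimal when $u=1$. For a field with $u=2$, the case $s=1$ shows that the range is optimal for $n\geq1$. For non-archimedean local fields and global fields with no real place, the case $s=2$ shows that for $n\geq2$ the range is within one of the optimum. If $R$ maps to a formally real field, we may take $s=n$ and $a_{i}=-1$. Then the range of \cite{SS} is already optimal.
\end{remark}

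Finally, Theorems \ref{thm:main} and \ref{thm:converse} together determine the exact range for many forms over real number fields.

\begin{corollary}
Let $R$ be a number field with a real place, and let $V=W\perp\langle1\rangle$ have rank $m$. Let $p$ be the smallest positive index of inertia of $V$ at a real place, and suppose that $p\leq m-3$. Then $H_{k}(O(V),O(W))$ is zero for $k<p$ and non-zero for $k=p$.
\end{corollary}

\begin{proof}
Let $E\subseteq V$ have rank less than $p$. Then $E^{\perp}$ has rank at least $4$ and is not negative definite at any real place. By the Hasse--Minkowski Theorem it represents $1$, so $E$ embeds in $W$. Theorem \ref{thm:relative} gives the vanishing for $k<p$.

Now choose a real place $R\to F=\mathbb{R}$ at which the positive index is $p$. Let $E$ be spanned by those vectors of an orthogonal basis of $V$ which are positive at this place. Then $w(W-E)=w(E^{\perp})=(1+(-1))^{m-p}$ is non-zero in degree $m-p>\rk W-p$. By Theorem \ref{thm:converse}, the group $H_{p}(O(V),O(W);\F_{2})=H_{p}(O(V),O(W))\otimes\F_{2}$ is non-zero.
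\end{proof}

\end{document}
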